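\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Plane sections and intersections via H\"older's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mattila's theorem that an $L^p$ bound, $p>1$, for the
images of Frostman measures under a family of projections
$P_\lambda:\Rn\to\R^m$ forces the typical sections of a set of positive and
finite $\cH^s$ measure to have dimension $s-m$. The lower bound comes from one
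application of H\"older's inequality to a dyadic cover of the section. No
maximal function, sliced measure or tube density lemma is needed. The same
argument gives the version for product sets, and with it Mattila's theorem on
$\dim A\cap(g(B)+z)$. We also show that the two $L^p$ hypotheses appearing in
his work are equivalent.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a compact metric space carrying a finite non-zero Borel measure
$\omega$. Consider orthogonal projections $P_\lambda:\Rn\to\R^m$,
$\lambda\in\Lambda$, with $P_\lambda x$ continuous in $\lambda$ for each $x$.
A Borel measure $\mu$ on $\Rn$ is \emph{$s$-Frostman} if $\mu(B(x,r))\leq r^s$
for all $x\in\Rn$ and $r>0$. We write $\cF_s=\cF_s(\Rn)$ for the non-zero
$s$-Frostman measures supported in the closed unit ball, and $\|\mu\|$ for the
total mass of $\mu$. For a fixed $p>1$ put
\[
\Phi(\mu)=\iint P_{\lambda\sharp}\mu(u)^p\,d\cL^mu\,d\omega\lambda .
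\]
Here $P_{\lambda\sharp}\mu(u)$ is the density of the push-forward of $\mu$, and
we set $\Phi(\mu)=\infty$ unless this density exists for $\omega$ almost all
$\lambda$.

The purpose of this note is to give a simple proof of the following two theorems
of Mattila \cite[Theorems 1.1 and 1.2]{M23}.

\begin{thm}\label{lower}
Let $s>m$ and $p>1$, and assume that for some $C<\infty$,
\begin{equation}\label{H1}
\Phi(\mu)\leq C\quad\text{for all }\mu\in\cF_s.
\end{equation}
Let $A\subset\Rn$ be $\cH^s$ measurable, with $0<\cH^s(A)<\infty$ and with
positive lower $s$-density at $\cH^s$ almost all of its points. Then
\begin{equation}\label{C1}
\dim A\cap P_\lambda^{-1}\{P_\lambda x\}=s-m
\end{equation}
for $\cH^s\times\omega$ almost all $(x,\lambda)\in A\times\Lambda$, and
\begin{equation}\label{C2}
\cL^m(\{u\in\R^m:\dim A\cap P_\lambda^{-1}\{u\}=s-m\})>0
\end{equation}
for $\omega$ almost all $\lambda\in\Lambda$.
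\end{thm}

\begin{thm}\label{main}
Let $s>m$ and $p>1$, and assume that for some $C<\infty$,
\begin{equation}\label{H2}
\Phi(\mu)\leq C\|\mu\|\quad\text{for all }\mu\in\cF_s.
\end{equation}
Then both conclusions of Theorem \ref{lower} hold for every $\cH^s$ measurable
$A\subset\Rn$ with $0<\cH^s(A)<\infty$.
\end{thm}

For the family of all projections these conclusions go back to Marstrand
\cite{Ma} and Mattila \cite{M75}. The case $p=2$ of Theorem \ref{lower} is from
\cite{M21}, and the extension to $p>1$ in \cite{M23} uses an argument of Harris
\cite{H}. Section theorems for nonlinear maps, under transversality or smoothing
hypotheses, can be found in \cite{O} and \cite{GPPP}.

The proof in \cite{M23} has two stages. The first uses rescaling and the
Hardy--Littlewood maximal theorem to estimate the mass in $B(x,r)$ of the
$\delta$-neighbourhood of the fibre through $x$, and lets $\delta\to0$ and then
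$r\to0$. The second converts this into a dimension bound by means of a lemma of
Marstrand, \cite[Lemma 16]{Ma} and \cite[Lemma 3.2]{M21}, which needs its own
differentiation and covering argument.

We avoid tubes altogether. Let $f$ be the density of $P_{\lambda\sharp}\mu$, and
let $f_Q$ be the contribution to it of a dyadic cube $Q$, of diameter $d(Q)$.
If a finite family $\cC$ of cubes covers the fibre of the support of $\mu$ over
a typical point $u$, then
\[
f(u)\leq\sum_{Q\in\cC}f_Q(u)\leq
\Big(\sum_{Q\in\cC}d(Q)^t\Big)^{1-1/p}
\Big(\sum_{\text{all }Q}d(Q)^{-t(p-1)}f_Q(u)^p\Big)^{1/p}.
\]
For $t<s-m$, rescaling \eqref{H2} shows that the last sum has finite integral.
Hence no cover can make $\sum d(Q)^t$ small where $f(u)>0$, and this is the
lower bound. The rescaling is taken from \cite{M21,M23}, and finite covers of a
compact fibre already occur in the proof of Marstrand's lemma. Testing a cover
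by H\"older's inequality is a classical device, familiar from the mass
distribution principle for $L^p$ dimensions and from the modulus method
\cite{Fu}. What we add is that, applied directly to the densities $f_Q$, it
replaces both the maximal theorem and Marstrand's lemma.

The argument applies equally to product sets, see Theorem \ref{prod}, and so
yields Mattila's intersection theorem \cite[Theorem 1.3]{M23}. Below $\theta_n$
is the Haar probability measure on the orthogonal group $O(n)$.

\begin{thm}\label{inter}
Let $s,t>0$ satisfy $s+(n-1)t/n>n$. Let $A,B\subset\Rn$ be measurable, with
positive and finite measure, for $\cH^s$ and $\cH^t$ respectively. Then
\[
\dim A\cap(g(B-y)+x)\geq s+t-n
\]
for $\cH^s\times\cH^t\times\theta_n$ almost all
$(x,y,g)\in A\times B\times O(n)$, and
\[
\cL^n(\{z\in\Rn:\dim A\cap(g(B)+z)\geq s+t-n\})>0
\]
for $\theta_n$ almost all $g\in O(n)$.
\end{thm}

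As in \cite{M23}, the numerical condition comes from the known decay of
spherical averages of Fourier transforms, which we quote in Section
\ref{intersections}. That estimate plays no role in the section theorems. The
range $s+t>n$, $s>(n+1)/2$ was treated in \cite{M85}. For recent work in the
plane on the set of $z$ giving a non-empty intersection, see \cite{PST}.

In Section \ref{comments}, which is not needed for the proofs, we show that
\eqref{H1} implies \eqref{H2}. The density assumption in Theorem \ref{lower} can
therefore be dropped.

\section{Preliminaries}\label{prel}

Balls $B(x,r)$ are closed, $d(E)$ is the diameter of $E$, and $\mu_E$ is the
restriction of $\mu$ to $E$. Hausdorff measures are normalized as in \cite{M95}.
The notation $a\lesssim b$ means $a\leq cb$ with $c$ independent of the scales
and cubes involved. Until Section \ref{comments} the $P_\lambda$ may be
arbitrary linear maps depending continuously on $\lambda$.

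Let $\cD_k$ be the half-open dyadic cubes of side $2^{-k}$, and let
$\cD=\bigcup_{k\geq0}\cD_k$. A compact set $E$ with $\cH^t(E)=0$ has finite
covers $\cC\subset\cD$ with $\sum_{Q\in\cC}d(Q)^t$ arbitrarily small: take a
finite cover by small open balls, and replace each ball by at most $2^n$ dyadic
cubes of comparable size.

Let $A$ be $\cH^s$ measurable with $0<\cH^s(A)<\infty$. The upper density theorem
\cite[Theorem 6.2]{M95} says that
$\limsup_{r\to0}(2r)^{-s}\cH^s(A\cap B(x,r))\leq1$ for $\cH^s$ almost all
$x\in A$. By inner regularity, $A$ is therefore, up to an $\cH^s$ null set, a
countable union of compact sets $K\subset A$ of positive measure for which
$\cH^s(A\cap B(x,r))\lesssim r^s$ uniformly in $x\in K$ and $r>0$. For such a
$K$, a small positive multiple $\mu$ of $\cH^s$ restricted to $K$ is
$s$-Frostman. We call $(K,\mu)$ a \emph{piece} of $A$. It suffices to prove our
theorems for almost all points of each piece.

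It is convenient to treat $w=(u,\lambda)\in\R^m\times\Lambda$ as one variable,
with the measure $dw=d\cL^mu\,d\omega\lambda$. Put
\[
E_w=E\cap P_\lambda^{-1}\{u\},\qquad \pi(x,\lambda)=(P_\lambda x,\lambda).
\]
The map $\pi$ is continuous. Suppose that $\mu$ is a finite measure with
$P_{\lambda\sharp}\mu\ll\cL^m$ for almost all $\lambda$. The theorems of Fubini
and Radon--Nikodym give a Borel function $f_\mu\geq0$ with
\begin{equation}\label{density}
\int_Vf_\mu\,dw=(\mu\times\omega)(\pi^{-1}V)
\quad\text{for Borel sets }V\subset\R^m\times\Lambda.
\end{equation}
Taking product sets for $V$, we see that $f_\mu(\cdot,\lambda)$ is the density of
$P_{\lambda\sharp}\mu$ for almost all $\lambda$. Thus
$\Phi(\mu)=\int f_\mu^p\,dw$.

\begin{rem}\label{transfer}
Let $\mu\neq0$, and let some property hold at almost all $w$ with $f_\mu(w)>0$.
By \eqref{density}, it holds at $w=\pi(x,\lambda)$ for $\mu\times\omega$ almost
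all $(x,\lambda)$. Also, for almost all $\lambda$ it holds at $(u,\lambda)$ for
a set of $u$ of positive measure, because $f_\mu(\cdot,\lambda)$ has integral
$\|\mu\|>0$.
\end{rem}

Finally, let $T_{a,r}(x)=(x-a)/r$. Since $P_\lambda$ is linear,
$\nu=r^{-s}T_{a,r\sharp}\mu$ satisfies
$f_\mu(u,\lambda)=r^{s-m}f_\nu((u-P_\lambda a)/r,\lambda)$ almost everywhere,
each density existing when the other does. Hence, for any exponent $s$,
\begin{equation}\label{scale}
\Phi(\mu)=r^{s+(p-1)(s-m)}\,\Phi(r^{-s}T_{a,r\sharp}\mu).
\end{equation}

\section{Dimension of level sets}\label{dimension}

All the lower bounds come from the following lemma.

\begin{lm}\label{key}
Let $\mu$ be a finite Borel measure supported in a compact set $K\subset\Rn$,
and let $\sigma>0$. If
\begin{equation}\label{sum}
\sum_{Q\in\cD_k}\Phi(\mu_Q)\lesssim2^{-k(p-1)\sigma}\quad\text{for }k=0,1,\dots,
\end{equation}
then $f_\mu$ exists, and $\dim K_w\geq\sigma$ for almost all $w$ with
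$f_\mu(w)>0$.
\end{lm}

\begin{proof}
The densities $f_Q=f_{\mu_Q}$ exist by \eqref{sum}, and hence so does
$f_\mu=\sum_{Q\in\cD_0}f_Q$. Fix $0<t<\sigma$ and put
\[
S(w)=\sum_{Q\in\cD}d(Q)^{-t(p-1)}f_Q(w)^p.
\]
Then $\int S\,dw\lesssim\sum_k2^{-k(p-1)(\sigma-t)}<\infty$, so $S$ is finite
almost everywhere.

For a finite family $\cC\subset\cD$, let $W_\cC$ be the set of $w$ such that
$\cC$ covers $K_w$. It is a Borel set, since its complement
$\pi((K\setminus\bigcup\cC)\times\Lambda)$ is $\sigma$-compact. If $x\in K$ and
$\pi(x,\lambda)\in W_\cC$, then $x$ lies in a cube of $\cC$. So \eqref{density}
gives $\int_Vf_\mu\,dw\leq\sum_{Q\in\cC}\int_Vf_Q\,dw$ for all Borel sets
$V\subset W_\cC$. In other words, $f_\mu\leq\sum_{Q\in\cC}f_Q$ almost everywhere
on $W_\cC$.

There are only countably many families $\cC$. Thus for almost all $w$, and for
every finite cover $\cC\subset\cD$ of $K_w$, H\"older's inequality gives
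\[
f_\mu(w)\leq\sum_{Q\in\cC}f_Q(w)\leq
\Big(\sum_{Q\in\cC}d(Q)^t\Big)^{1-1/p}S(w)^{1/p}.
\]
When $f_\mu(w)>0$ and $S(w)<\infty$, this bounds $\sum_{Q\in\cC}d(Q)^t$ away from
zero. As $K_w$ is compact, $\cH^t(K_w)>0$. Now let $t\uparrow\sigma$ along a
sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(K,\mu)$ be a piece of $A$. Given $Q\in\cD$ with $\mu(Q)>0$, take $a\in Q$
and $r=d(Q)$. The measure $r^{-s}T_{a,r\sharp}\mu_Q$ belongs to $\cF_s$ and has
mass $r^{-s}\mu(Q)$. By \eqref{scale} and \eqref{H2},
\[
\Phi(\mu_Q)\leq C\,d(Q)^{(p-1)(s-m)}\mu(Q).
\]
Summing over $Q\in\cD_k$ gives \eqref{sum} with $\sigma=s-m$. By Lemma \ref{key},
$\dim A_w\geq s-m$ for almost all $w$ with $f_\mu(w)>0$.

The upper bound is the usual one (compare \cite[Theorem 7.7]{M95}), and we recall
its proof. For each $j$, cover $A$ by balls $B_{j,i}$ of diameter less than
$1/j$, with $\sum_id(B_{j,i})^s$ bounded independently of $j$. The functions
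\[
G_j=\sum_id(B_{j,i})^{s-m}\chi_{\pi(B_{j,i}\times\Lambda)}
\]
have bounded integrals, since $\cL^m(P_\lambda B)\lesssim d(B)^m$ for balls $B$.
By Fatou's lemma, $\cH^{s-m}(A_w)\leq\liminf_jG_j(w)<\infty$ for almost all $w$.

Thus $\dim A_w=s-m$ for almost all $w$ with $f_\mu(w)>0$, and Remark
\ref{transfer} gives \eqref{C1} and \eqref{C2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Only the verification of \eqref{sum} changes. We can now choose the pieces so
that also $\cH^s(A\cap B(x,r))\gtrsim r^s$ for $x\in K$ and $0<r\leq1$. Pick a
point $x_Q\in K\cap Q$ in each $Q\in\cD_k$ meeting $K$. The balls $B(x_Q,2^{-k})$
have bounded overlap, so there are $\lesssim2^{ks}$ such cubes. For each of them
\eqref{scale} and \eqref{H1} give
$\Phi(\mu_Q)\lesssim2^{-ks}2^{-k(p-1)(s-m)}$, and \eqref{sum} follows with
$\sigma=s-m$.
\end{proof}

In the product version, \cite[Theorem 3.1]{M23}, the maps $P_\lambda$ go from
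$\Rn\times\R^l$ to $\R^m$.

\begin{thm}\label{prod}
Let $s,t>0$, $s+t>m$ and $p>1$, and assume that for some $C<\infty$,
\begin{equation}\label{H3}
\Phi(\mu\times\nu)\leq C\|\mu\|\|\nu\|
\quad\text{for all }\mu\in\cF_s(\Rn),\ \nu\in\cF_t(\R^l).
\end{equation}
Let $A\subset\Rn$ and $B\subset\R^l$ be measurable, with positive and finite
measure, for $\cH^s$ and $\cH^t$ respectively. Then
\[
\dim(A\times B)\cap P_\lambda^{-1}\{u\}\geq s+t-m
\]
holds with $u=P_\lambda(x,y)$ for $\cH^s\times\cH^t\times\omega$ almost all
$(x,y,\lambda)\in A\times B\times\Lambda$. For $\omega$ almost all $\lambda$, it
holds for a set of $u$ of positive $\cL^m$ measure.
\end{thm}

\begin{proof}
Let $(K,\mu)$ and $(L,\nu)$ be pieces of $A$ and $B$. Given a dyadic cube
$Q\times Q'\subset\Rn\times\R^l$ with $\mu(Q)\nu(Q')>0$, take
$(a,b)\in Q\times Q'$ and $r=d(Q\times Q')$. Then
$r^{-s}T_{a,r\sharp}\mu_Q\in\cF_s(\Rn)$ and
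$r^{-t}T_{b,r\sharp}\nu_{Q'}\in\cF_t(\R^l)$. By \eqref{scale}, with exponent
$s+t$, and \eqref{H3},
\[
\Phi(\mu_Q\times\nu_{Q'})\leq Cr^{(p-1)(s+t-m)}\mu(Q)\nu(Q').
\]
So $\mu\times\nu$ satisfies \eqref{sum} with $\sigma=s+t-m$. Apply Lemma
\ref{key} to $K\times L$, and then Remark \ref{transfer}.
\end{proof}

\section{Intersections}\label{intersections}

Theorem \ref{inter} is the case $P_g(x,y)=x-g(y)$, $g\in O(n)$, $p=2$ of Theorem
\ref{prod}. We check \eqref{H3} by the computation of \cite{M21,M23}, which rests
on the following estimate. If $n\geq2$, $0<t\leq n$ and $0<\beta<(n-1)t/n$, then
\begin{equation}\label{decay}
\int_{S^{n-1}}|\widehat\nu(Rv)|^2\,dv\leq C(n,t,\beta)\|\nu\|R^{-\beta}
\quad\text{for }\nu\in\cF_t(\Rn),\ R>1,
\end{equation}
where $dv$ is the normalized surface measure. This is due to Mattila \cite{M87}
for $t\leq n/2$, to Wolff \cite{W} for $n=2$, and to Du and Zhang
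\cite[Theorem 2.8]{DZ} in general. The form with the above dependence on $\nu$ is
recorded in \cite[Section 1]{D}. The estimate also holds for $0<R\leq1$, because
$|\widehat\nu|\leq\|\nu\|\leq1$.

\begin{proof}[Proof of Theorem \ref{inter}]
Necessarily $s,t\leq n$ and $n\geq2$. Choose $\beta$ with
$n-s<\beta<(n-1)t/n$, so that $0<n-\beta<s$. Let $\mu\in\cF_s$ and $\nu\in\cF_t$.
The Fourier transform of $P_{g\sharp}(\mu\times\nu)$ is
$\widehat\mu(\xi)\widehat\nu(-g^{-1}\xi)$. Plancherel's theorem, \eqref{decay}
and the Fourier formula for the Riesz energy \cite[Theorem 3.10]{M15} give
\begin{align*}
\Phi(\mu\times\nu)
&=\iint|\widehat\mu(\xi)|^2|\widehat\nu(-g^{-1}\xi)|^2\,d\theta_ng\,d\xi
\lesssim\|\nu\|\int|\widehat\mu(\xi)|^2|\xi|^{-\beta}\,d\xi\\
&=c\|\nu\|\iint|x-y|^{\beta-n}\,d\mu y\,d\mu x\lesssim\|\mu\|\|\nu\|,
\end{align*}
with constants depending only on $n,s,t,\beta$. In the last step the inner
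integral is bounded, since $\mu(B(x,r))\leq\min\{r^s,1\}$ and $0<n-\beta<s$.

Hence Theorem \ref{prod} applies, with $m=n$. The map
$a\mapsto(a,g^{-1}(a-z))$ is a similarity of $A\cap(g(B)+z)$ onto
$(A\times B)\cap P_g^{-1}\{z\}$, so these sets have the same dimension. For
$z=P_g(x,y)$ we have $g(B)+z=g(B-y)+x$. Both assertions follow.
\end{proof}

\section{Some comments}\label{comments}

Lemma \ref{key} holds for any continuous map $(x,\lambda)\mapsto P_\lambda x$.
In the lower bounds, linearity was used only in the scaling identity
\eqref{scale}.

In \cite{M21} it was expected that Theorem \ref{lower}, with $p=2$, should hold
without the density assumption. In \cite{M23} that assumption was removed at the
price of replacing \eqref{H1} by \eqref{H2}. In fact the two conditions are
equivalent, and even the uniformity in \eqref{H1} is automatic. The proof uses
sums of random translates, a device going back to Stein \cite{S}.

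\begin{prop}
Let $m<s\leq n$ and $p>1$, and let the $P_\lambda$ be orthogonal projections. If
$\Phi(\mu)<\infty$ for every $\mu\in\cF_s$, then \eqref{H2} holds for some $C$.
\end{prop}

\begin{proof}
If $s=n$, the densities $f_\mu$, $\mu\in\cF_n$, are uniformly bounded, so
$\Phi(\mu)\lesssim\int f_\mu\,dw=\omega(\Lambda)\|\mu\|$. Let $s<n$. First,
$\Phi$ is bounded on $\cF_s$. Otherwise we could choose $\mu_j\in\cF_s$ with
$\Phi(\mu_j)\geq4^{jp}$, and $\sum_{j\geq1}2^{-j}\mu_j\in\cF_s$ would have
infinite $\Phi$.

Now let $\mu\in\cF_s$ and $N=\lfloor1/\|\mu\|\rfloor\geq1/(2\|\mu\|)$. Let
$\mu_1,\dots,\mu_N$ be translates of $\mu$ by independent vectors uniformly
distributed in $[0,1]^n$. Their sum $\nu$ has mass at most $1$ and is supported
in $[-1,2]^n$. For $Q\in\cD_k$, the variables $X_i=d(Q)^{-s}\mu_i(Q)$ are
independent and lie in $[0,1]$. By Fubini's theorem
$\mathbb E\mu_i(Q)\leq2^{-kn}\|\mu\|$, so $\sum_i\mathbb EX_i\leq2^{-k(n-s)}$.
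Put $z=2^{1+k(n-s)}$. Since $z^x\leq1+zx$ for $0\leq x\leq1$, we get
$\mathbb Ez^{X_1+\dots+X_N}\leq e^2$. Hence for $M>0$,
\[
\mathbb P\big(\nu(Q)>Md(Q)^s\big)\leq e^2\,2^{-M}2^{-kM(n-s)}.
\]
At most $4^n2^{kn}$ cubes of $\cD_k$ meet $[-1,2]^n$. So for a large $M=M(n,s)$
these probabilities, summed over all such cubes and all $k$, total less than $1$.

We can therefore fix the translates so that $\nu(B(x,r))\lesssim r^s$ for all $x$
and $r$. A fixed dilation and a fixed constant factor then take $\nu$ into
$\cF_s$, whence $\Phi(\nu)\lesssim1$ by \eqref{scale}, uniformly in $\mu$. On the
other hand $f_\nu^p\geq\sum_if_{\mu_i}^p$ and $\Phi(\mu_i)=\Phi(\mu)$. Thus
$N\Phi(\mu)\leq\Phi(\nu)\lesssim1$, which is \eqref{H2}.
\end{proof}

\end{document}
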